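\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{cond}{Condition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\gb}{\bar g}
\newcommand{\Om}{\Omega}
\newcommand{\Oc}{\overline{\Omega}}
\newcommand{\Ga}{\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{Vol}}

\begin{document}

\title[Posterior consistency in travel time tomography]{A short proof of posterior consistency in travel time tomography}
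\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Tarikere and Zhou that the posterior mean consistently recovers a simple conformal metric from finitely many noisy travel times. We deduce from Santal\'o's formula a H\"older stability estimate that involves no derivatives of the data. We then bound the expected error of the posterior by Jensen's inequality, without constructing tests. The argument covers all the priors and convergence rates of the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^m$, $m\geq 2$, be a bounded, simply connected domain with smooth boundary. A Riemannian metric $g$ on $\Oc$ has a \emph{boundary distance function} $\Ga_g$, whose value at $(\xi,\eta)\in\p\Om\times\p\Om$ is the infimum of the $g$-lengths of the curves in $\Oc$ from $\xi$ to $\eta$. The \emph{boundary rigidity problem}, known in seismology as \emph{travel time tomography}, asks: {\it to what extent does $\Ga_g$ determine $g$?}

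The problem is usually posed for \emph{simple} metrics. This means that $\p\Om$ is strictly convex and that the exponential map at each point is a diffeomorphism from its domain onto $\Oc$. Every geodesic of such a metric is minimizing. Michel \cite{Mi81} conjectured that a simple metric is determined by $\Ga_g$ up to an isometry fixing the boundary. We refer to \cite{PU05} for surfaces, to \cite{SU05} for generic metrics, and to \cite{SUVZ19} for a survey. Within a conformal class, uniqueness is due to Mukhometov and Romanov \cite{Mu77,MR78}, and Croke \cite[Theorem C]{Cr91} gave a proof based on Santal\'o's formula.

Our subject is the statistical form of the conformal problem, in the setting of Tarikere and Zhou \cite{TZ}. Fix a simple $C^3$ metric $\gb$ on $\Oc$, a smooth subdomain $\Om_0\Subset\Om$, and a real number $\beta\geq3$. Let $C_0^\beta(\Om_0)$ be the closure of $C_c^\infty(\Om_0)$ in the H\"older space $C^\beta(\overline{\Om}_0)$. It is a separable Banach space, and we extend its elements by zero. For $c\in C_0^\beta(\Om_0)$, put
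\[
n_c=e^c,\qquad g_c=n_c^2\gb,\qquad \Ga_c=\Ga_{g_c},\qquad Z_c=\log\Ga_c ,
\]
and let $\exp_c$ be the exponential map of $g_c$. Unless stated otherwise, norms of vectors and measures on $\Om$ and $\p\Om$ come from $\gb$. We write $\mu$ for the normalized surface measure on $\p\Om\times\p\Om$, and we ignore the $\mu$-null diagonal, where $Z_c$ is undefined.

\subsection{Stability for the deterministic problem}

We work with the parameter space of \cite[Definition 1.4]{TZ}.

\begin{Definition}\label{class}
For $\ell,M>0$, the set $\cC=\cC^\beta_{\ell,M}(\Om_0)$ consists of those $c\in C_0^\beta(\Om_0)$ for which:
\begin{enumerate}[(i)]
\item $g_c$ is simple;
\item $|D_w\exp_c(x,w)u|>\ell|u|$ whenever $x\in\Oc$, $w$ is in the domain of $\exp_c(x,\cdot)$, and $u\neq0$;
\item $\|c\|_{C^\beta}<M$.
\end{enumerate}
\end{Definition}

\begin{remark}\label{open}
As noted in \cite{TZ}, the set $\cC$ is open in $C_0^\beta(\Om_0)$. Condition (iii) is clearly open, and it is standard that a $C^2$-small perturbation of a simple metric is simple (see \cite{SU05} and \cite[Section 3.8]{PSU23}). Suppose that $c_k\to c\in\cC$ and that (ii) fails for $c_k$ at $(x_k,w_k,u_k)$, with $|u_k|=1$. The $w_k$ are bounded, because geodesics of simple metrics minimize. Geodesics and Jacobi fields depend continuously on the metric, so (ii) fails for $c$ at a limit point of $(x_k,w_k,u_k)$, a contradiction.
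\end{remark}

The stability estimates of Mukhometov \cite{Mu77,Mu81} and Beylkin \cite{Be79} control the conformal factor by derivatives of the travel times. So does the recent estimate of Lam and Zhou \cite{LZ26} for Finsler metrics. Noisy point measurements do not directly control such derivatives. For this reason, the argument in \cite{TZ} first derives an $H^1$ estimate from Beylkin's inequality, then proves uniform $H^2$ bounds for $Z_{c_1}-Z_{c_2}$, and then interpolates. We replace these steps by the following estimate.

\begin{Theorem}\label{inverse}
There is a constant $C_1=C_1(\Om,\Om_0,\gb,\ell,M)$ such that
\[
\|c_1-c_2\|_{L^2(\Om)}^2\leq C_1\|Z_{c_1}-Z_{c_2}\|_{L^1(\mu)}\qquad\text{for all }c_1,c_2\in\cC .
\]
\end{Theorem}

The proof is a quantitative form of Croke's uniqueness argument: measure the geodesics of one metric with the other, and average. This idea also appears in Katok's work on closed surfaces \cite{Ka88}, and it was recently used in \cite{HM26} to prove uniqueness for asymptotically hyperbolic metrics. The last step, in which the two metrics are exchanged and the resulting inequalities are added, is familiar from \cite{Mu81,Be79,LZ26}.

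In the forward direction, an elementary bound is all that we need.

\begin{Proposition}\label{forward}
For all $c_1,c_2\in C_0^\beta(\Om_0)$, we have $\|Z_{c_1}-Z_{c_2}\|_\infty\leq\|c_1-c_2\|_\infty$.
\end{Proposition}

The two Lipschitz estimates \cite[Theorems 1.2 and 1.3]{TZ} are of independent interest. We neither use nor reprove them.

\subsection{The statistical problem}

Let $c_0$ be the true parameter. The data $\cD_N=(X_i,Y_i,Z_i)_{i=1}^N$ are given by
\begin{equation}\label{obs}
Z_i=Z_{c_0}(X_i,Y_i)+\epsilon_i,\qquad (X_i,Y_i)\sim\mu,\qquad \epsilon_i\sim N(0,1),
\end{equation}
where all the pairs $(X_i,Y_i)$ and all the errors $\epsilon_i$ are independent. As in \cite{TZ}, the noise variance is normalized to $1$; any other known variance changes only the constants. We denote the law of $\cD_N$ by $P^N_{c_0}$ and the corresponding expectation by $\E$. A prior $\Pi$ on $\cC$ gives the posterior distribution and the posterior mean
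\[
d\Pi(c|\cD_N)\propto\exp\Big\{-\frac12\sum_{i=1}^N\big(Z_i-Z_c(X_i,Y_i)\big)^2\Big\}\,d\Pi(c),
\qquad
\overline c_N=\int c\,d\Pi(c|\cD_N).
\]
The likelihood is jointly measurable by Proposition \ref{forward}, so these are well defined. The following is the main theorem of Tarikere and Zhou \cite[Theorem 1.5]{TZ}, with the rate included.

\begin{Theorem}\label{mainth}
Let $c_0\in C_c^\infty(\Om_0)$ be such that $g_{c_0}$ is simple, and let $0<\omega<1/4$. Then there is a prior $\Pi$ on $C_0^3(\Om_0)$, obtained by restricting a Gaussian measure to a set $\cC^\beta_{\ell,M}(\Om_0)$, such that
\[
P^N_{c_0}\big(\|\overline c_N-c_0\|_{L^2(\Om)}>N^{-\omega}\big)\to0\qquad\text{as }N\to\infty .
\]
\end{Theorem}

We deduce this from Theorem \ref{main} below. That theorem contains the precise version \cite[Theorem 3.1]{TZ}, which allows general Gaussian measures and parameters $c_0$ of finite smoothness.

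The statistical part of \cite{TZ} follows Monard, Nickl and Paternain \cite{MNP21}; see also \cite{Ni23}. It uses Hellinger tests, the small ball theorem of Li and Linde \cite{LL99}, and a separate argument to pass from the posterior to its mean. We instead bound the posterior risk in expectation, after which the result for the mean is immediate. Bounding posteriors by information inequalities and coverings is the approach of Zhang \cite{Zh06} and of Kruijer and van der Vaart \cite{KV13}, and the use of a square root of the likelihood goes back to Walker and Hjort \cite{WH01}. For Gaussian noise this approach reduces to one explicit integral, which we compute. Besides Remark \ref{open}, the proof of Theorem \ref{main} quotes three classical results: Santal\'o's formula, the entropy bound for H\"older balls, and the Cameron--Martin inequality. Each is stated before it is used.

\medskip

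Section \ref{geometry} proves Theorem \ref{inverse} and Proposition \ref{forward}. Section \ref{stats} describes the priors and proves the convergence of the posterior mean.

\section{Inverse and forward estimates}\label{geometry}

\subsection{Inverse stability}

For $\xi\in\p\Om$, let $\nu_\xi$ be the inward unit normal, and let
\[
S_\xi^+=\{v\in T_\xi\Oc:\ |v|=1,\ \langle v,\nu_\xi\rangle>0\},
\]
with its spherical measure $dv$. These objects are the same for $\gb$ and for every $g_c$, since the metrics agree near $\p\Om$. For $c\in\cC$ and $v\in S_\xi^+$, the unit speed geodesic $t\mapsto\exp_c(\xi,tv)$ leaves $\Oc$ at a time $\tau_c(\xi,v)$ and at a point $\eta_c(\xi,v)\neq\xi$. As $g_c$ is simple, $\tau_c(\xi,v)=\Ga_c(\xi,\eta_c(\xi,v))$.

Santal\'o's formula \cite[Chapter 3]{PSU23} states that for $F\in C(\Oc)$,
\begin{equation}\label{santalo}
\int_{\p\Om}\int_{S_\xi^+}\int_0^{\tau_c(\xi,v)}F(\exp_c(\xi,tv))\,dt\;\langle v,\nu_\xi\rangle\,dv\,d\xi
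=|\mathbb S^{m-1}|\int_\Om F\,n_c^m\,d\vol_{\gb}.
\end{equation}
It expresses the invariance of the Liouville measure under the geodesic flow, for which $C^3$ regularity of the metric is enough. The next lemma converts integrals over directions into integrals over endpoints.

\begin{Lemma}\label{jacobian}
Let $c\in\cC$ and $\xi\in\p\Om$. For every Borel function $f\geq0$ on $\p\Om$,
\[
\int_{S_\xi^+}f(\eta_c(\xi,v))\,dv\leq\int_{\p\Om}\frac{f(\eta)}{(\ell\,\Ga_c(\xi,\eta))^{m-1}}\,d\eta .
\]
\end{Lemma}

\begin{proof}
Let $w$ be the inverse of $\exp_c(\xi,\cdot)$. Then $|w(\eta)|=\Ga_c(\xi,\eta)$, and $\|Dw\|_{op}\leq1/\ell$ by Definition \ref{class}(ii). The $C^1$ map $V=w/|w|$ from $\p\Om\setminus\{\xi\}$ to $S_\xi^+$ is the inverse of $\eta_c(\xi,\cdot)$. The differential of $y\mapsto y/|y|$ has norm $1/|y|$, so
\[
\|DV(\eta)\|_{op}\leq(\ell\,\Ga_c(\xi,\eta))^{-1},\qquad |\det DV(\eta)|\leq(\ell\,\Ga_c(\xi,\eta))^{1-m}.
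\]
Now substitute $v=V(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
We write $n_j,\Ga_j,Z_j$ for $n_{c_j},\Ga_{c_j},Z_{c_j}$. Let $\delta=\dist_{\gb}(\p\Om,\overline{\Om}_0)>0$. A curve that starts on $\p\Om$ and has $g_c$-length less than $\delta$ cannot reach $\Om_0$, so its length is the same for every $c$. Hence $\min(\Ga_c,\delta)$ does not depend on $c$, and
\begin{equation}\label{far}
\Ga_1,\Ga_2\geq\delta\qquad\text{wherever }\Ga_1\neq\Ga_2 .
\end{equation}

Let $\gamma:[0,\tau]\to\Oc$ be the unit speed $g_{c_1}$-geodesic issued from $v\in S_\xi^+$, with exit point $\eta=\eta_{c_1}(\xi,v)$. Then $\tau=\Ga_1(\xi,\eta)$, while the $g_{c_2}$-length of $\gamma$ is at least $\Ga_2(\xi,\eta)$. Therefore
\[
\int_0^\tau\Big(1-\frac{n_2}{n_1}\Big)(\gamma(t))\,dt\leq\Ga_1(\xi,\eta)-\Ga_2(\xi,\eta).
\]
Integrate this against $\langle v,\nu_\xi\rangle\,dv\,d\xi$. Using \eqref{santalo} and $0<\langle v,\nu_\xi\rangle\leq1$, and then Lemma \ref{jacobian} and \eqref{far}, we get
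\begin{align*}
|\mathbb S^{m-1}|\int_\Om(n_1-n_2)\,n_1^{m-1}\,d\vol_{\gb}
&\leq\int_{\p\Om}\int_{S_\xi^+}|\Ga_1-\Ga_2|\big(\xi,\eta_{c_1}(\xi,v)\big)\,dv\,d\xi\\
&\leq(\ell\delta)^{1-m}\int_{\p\Om}\int_{\p\Om}|\Ga_1-\Ga_2|\,d\eta\,d\xi .
\end{align*}
Exchanging the indices and adding the two inequalities gives
\[
|\mathbb S^{m-1}|\int_\Om(n_1-n_2)(n_1^{m-1}-n_2^{m-1})\,d\vol_{\gb}
\leq2(\ell\delta)^{1-m}\int_{\p\Om}\int_{\p\Om}|\Ga_1-\Ga_2|\,d\eta\,d\xi .
\]
Since $|c_j|\leq M$ and $\Ga_j\leq e^M\diam_{\gb}(\Om)$, the mean value theorem yields
\begin{gather*}
(n_1-n_2)(n_1^{m-1}-n_2^{m-1})\geq e^{-mM}(c_1-c_2)^2,\\
|\Ga_1-\Ga_2|\leq e^M\diam_{\gb}(\Om)\,|Z_1-Z_2| .
\end{gather*}
The theorem follows.
\end{proof}

\subsection{Forward continuity}

\begin{proof}[Proof of Proposition \ref{forward}]
Let $s=\|c_1-c_2\|_\infty$. The $g_{c_1}$-length of any curve lies between $e^{-s}$ and $e^s$ times its $g_{c_2}$-length. Take the infimum over curves with given endpoints, and then take logarithms.
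\end{proof}

\section{Statistical inversion by the posterior mean}\label{stats}

The priors are built from Gaussian measures of the following kind.

\begin{cond}\label{gauss}
$\tPi$ is a centered Gaussian Borel probability measure on $C(\overline{\Om}_0)$ that gives full mass to $C_0^\beta(\Om_0)$. We denote its reproducing kernel Hilbert space by $\cH$.
\end{cond}

The inclusions $C_0^\beta(\Om_0)\subset C_0^3(\Om_0)\subset C(\overline{\Om}_0)$ are continuous injections of separable Banach spaces. They therefore map Borel sets to Borel sets, and there is no ambiguity about measurability. As in \cite{TZ}, the prior is the normalized restriction of $\tPi$ to $\cC$:
\begin{equation}\label{prior}
\Pi(A)=\tPi(A\cap\cC)/\tPi(\cC).
\end{equation}

\begin{Theorem}\label{main}
Let $\beta\geq3$, let $\tPi$ satisfy Condition \ref{gauss}, and let $c_0\in\cC\cap\cH$. Then $\tPi(\cC)>0$, and there is a constant $C$ such that the posterior mean for the prior \eqref{prior} and the data \eqref{obs} satisfies
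\begin{equation}\label{moment}
\E\,\|\overline c_N-c_0\|_{L^2(\Om)}^4\leq CN^{-2\beta/(2\beta+m)}\qquad\text{for all }N\geq1 .
\end{equation}
In particular, for every $0<\omega<\beta/(4\beta+2m)$,
\begin{equation}\label{prob}
P^N_{c_0}\big(\|\overline c_N-c_0\|_{L^2(\Om)}>N^{-\omega}\big)\to0\qquad\text{as }N\to\infty .
\end{equation}
\end{Theorem}

\begin{remark}
In \cite[Theorem 3.1]{TZ} it is also assumed that $\cH$ embeds in $H^\alpha(\Om_0)$ for some $\alpha>\beta+m/2$. The proof there gives \eqref{prob} for $\omega<1/(4+2\nu)$, where
\[
\nu>\max\Big\{\frac{2m}{2(\alpha-\beta)-m},\ \frac m\beta\Big\}.
\]
Every such $\omega$ is less than $\beta/(4\beta+2m)$, and this bound tends to $1/4$ as $\beta\to\infty$. Thus Theorem \ref{main} contains that result with all of its rates, and the embedding is not needed.
\end{remark}

\subsection{A general risk bound}

For $r>0$, let $B_r=\{c\in\cC:\|c-c_0\|_\infty\leq r\}$. An \emph{$r$-net} of a set of functions is a subset such that every element of the set is within uniform distance $r$ of some element of the subset. Put $\kappa=(1-e^{-M^2/4})/(4M^2)$. By convexity,
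\begin{equation}\label{chord}
e^{-t/16}\leq1-\kappa t\qquad\text{for }0\leq t\leq4M^2 .
\end{equation}

\begin{Theorem}\label{risk}
Let $\Pi$ be any Borel probability measure on $\cC$, and let $c_0\in\cC$. If $\cC$ has an $r$-net with $K$ elements and $\Pi(B_r)>0$, then
\[
\kappa\,\E\int\|Z_c-Z_{c_0}\|_{L^2(\mu)}^2\,d\Pi(c|\cD_N)\leq2r^2+\frac{\log K-\log\Pi(B_r)}{N}.
\]
\end{Theorem}

\begin{proof}
Write $f_c=Z_c-Z_{c_0}$ and $\|\cdot\|=\|\cdot\|_{L^2(\mu)}$. By Proposition \ref{forward}, $|f_c|\leq2M$ for $c\in\cC$. The likelihood ratio of $c$ to $c_0$ is
\[
L_c=\exp\sum_{i=1}^N\Big(\epsilon_if_c(X_i,Y_i)-\frac12f_c(X_i,Y_i)^2\Big),
\]
and it satisfies $\E L_c=1$ and $\E\log L_c=-N\|f_c\|^2/2$. Let $b_1,\dots,b_K$ be the net, and let $b(c)$ be the first $b_j$ with $\|c-b_j\|_\infty\leq r$. Define
\[
S=\sum_{j=1}^KL_{b_j},\qquad
T=\int e^{\kappa N\|f_c\|^2}L_c\,L_{b(c)}^{-1/2}\,d\Pi(c),\qquad
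W=\int L_c\,d\Pi(c).
\]
Their logarithms are integrable, because $|\log L_c|\leq\sum_i(2M|\epsilon_i|+2M^2)$ for all $c\in\cC$. We have $d\Pi(c|\cD_N)=W^{-1}L_c\,d\Pi(c)$ and $L_{b(c)}\leq S$. So Jensen's inequality gives
\begin{equation}\label{three}
\begin{split}
\kappa N\int\|f_c\|^2\,d\Pi(c|\cD_N)&\leq\log\int e^{\kappa N\|f_c\|^2}\,d\Pi(c|\cD_N)\\
&\leq\frac12\log S+\log T-\log W .
\end{split}
\end{equation}
We bound the expectations of the three terms in turn.

First, $\E\log S\leq\log\E S=\log K$.

Second, fix $c\in\cC$, and write $f=f_c$ and $f_{b(c)}=f+h$. Then $|h|\leq r$ by Proposition \ref{forward}. Integrating out the errors by means of $\E e^{a\epsilon_i}=e^{a^2/2}$, we find
\[
\E\big[L_c\,L_{b(c)}^{-1/2}\big]=\Big(\int e^{Q}\,d\mu\Big)^N,
\]
where
\[
Q=\frac12\Big(\frac{f-h}2\Big)^2-\frac{f^2}2+\frac{(f+h)^2}4
=-\frac{f^2}8+\frac{fh}4+\frac{3h^2}8\leq-\frac{f^2}{16}+r^2 .
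\]
In the last step we used $fh/4\leq f^2/16+h^2/4$. By \eqref{chord},
\[
\int e^Q\,d\mu\leq e^{r^2}\big(1-\kappa\|f\|^2\big)\leq e^{r^2-\kappa\|f\|^2}.
\]
Hence $\E T\leq e^{Nr^2}$ by Fubini's theorem, and $\E\log T\leq Nr^2$.

Third, restrict the integral defining $W$ to $B_r$, where $\|f_c\|\leq r$. Jensen's inequality gives
\[
\E\log W\geq\log\Pi(B_r)+\frac1{\Pi(B_r)}\int_{B_r}\E\log L_c\,d\Pi(c)\geq\log\Pi(B_r)-\frac{Nr^2}2 .
\]
Inserting the three bounds into the expectation of \eqref{three} proves the theorem.
\end{proof}

\subsection{Entropy and prior mass}

We use two classical facts. The first is the entropy bound of Kolmogorov and Tikhomirov \cite[Theorem 2.7.1]{VW96}, applied on a cube containing $\Om$: every bounded set $A\subset C_0^\beta(\Om_0)$ has an $r$-net of cardinality at most
\begin{equation}\label{entropy}
\exp\big(C_Ar^{-m/\beta}\big),\qquad 0<r\leq1 .
\end{equation}
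The second is the Cameron--Martin inequality \cite[Corollary 2.6.18]{GN16}: if $U=-U$ is a Borel set and $c_0\in\cH$, then
\begin{equation}\label{shift}
\tPi(c_0+U)\geq e^{-\|c_0\|_{\cH}^2/2}\,\tPi(U).
\end{equation}

The relation between entropy and Gaussian small ball probabilities goes back to Kuelbs and Li \cite{KL93}. For our purposes, a standard symmetrization and pigeonhole argument is enough.

\begin{Lemma}\label{mass}
Let $\tPi$ satisfy Condition \ref{gauss}, and let $c_0\in\cC\cap\cH$. Then there is a constant $C_2$ such that
\[
\tPi(B_r)\geq\exp\big(-C_2r^{-m/\beta}\big)\qquad\text{for all }0<r\leq1 .
\]
\end{Lemma}

\begin{proof}
By Remark \ref{open}, there is $\rho>0$ such that $\cC$ contains the closed ball of radius $\rho$ about $c_0$ in $C_0^\beta(\Om_0)$. Thus $c_0+U\subset B_r$, where
\[
U=\{u\in C_0^\beta(\Om_0):\ \|u\|_{C^\beta}\leq\rho,\ \|u\|_\infty\leq r\}.
\]
Since $C_0^\beta(\Om_0)$ is separable, it contains a ball $A$ of radius $\rho/2$ with $\tPi(A)>0$. This ball does not depend on $r$. By \eqref{entropy}, we can partition $A$ into Borel sets $A_1,\dots,A_J$ of uniform diameter at most $r$, with $\log J\leq C_A(r/2)^{-m/\beta}$.

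Let $G$ and $G'$ be independent with law $\tPi$. Then $(G-G')/\sqrt2$ also has law $\tPi$, and it belongs to $U$ whenever $G$ and $G'$ lie in the same $A_j$. By the Cauchy--Schwarz inequality,
\[
\tPi(U)\geq\sum_{j=1}^J\tPi(A_j)^2\geq\frac{\tPi(A)^2}J .
\]
Now \eqref{shift} gives $\tPi(B_r)\geq e^{-\|c_0\|_{\cH}^2/2}\,\tPi(A)^2/J$. Since $r^{-m/\beta}\geq1$, the constant factors can be absorbed into $C_2$.
\end{proof}

\subsection{Convergence of the posterior mean}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{mass} shows that $\tPi(\cC)>0$, so $\Pi$ is well defined, and $\Pi(B_r)\geq\tPi(B_r)$. By Jensen's inequality, Theorem \ref{inverse} and $\|\cdot\|_{L^1(\mu)}\leq\|\cdot\|_{L^2(\mu)}$,
\[
\|\overline c_N-c_0\|_{L^2(\Om)}^4\leq\int\|c-c_0\|_{L^2(\Om)}^4\,d\Pi(c|\cD_N)
\leq C_1^2\int\|Z_c-Z_{c_0}\|_{L^2(\mu)}^2\,d\Pi(c|\cD_N).
\]
Take expectations and apply Theorem \ref{risk}, using \eqref{entropy} for $A=\cC$ and Lemma \ref{mass}. For $0<r\leq1$, we obtain
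\[
\E\,\|\overline c_N-c_0\|_{L^2(\Om)}^4\leq\frac{C_1^2}\kappa\Big(2r^2+(C_{\cC}+C_2)\frac{r^{-m/\beta}}N\Big).
\]
The choice $r=N^{-\beta/(2\beta+m)}$ makes $r^{-m/\beta}/N=r^2$, which proves \eqref{moment}. By Markov's inequality, the probability in \eqref{prob} is at most $CN^{4\omega-2\beta/(2\beta+m)}$, and this tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
Choose an integer $\beta\geq3$ with $\beta/(4\beta+2m)>\omega$, and choose $M>\|c_0\|_{C^\beta}$. Since $g_{c_0}$ is simple, $D_w\exp_{c_0}(x,w)$ is invertible on the compact domain of $\exp_{c_0}$. Hence $c_0\in\cC^\beta_{\ell,M}(\Om_0)$ for small $\ell>0$.

Let $(e_k)$ be an orthonormal basis of $H_0^{\beta+2m}(\Om_0)$, and let $\zeta_k$ be independent standard normal variables. The inclusion $H_0^{\beta+2m}(\Om_0)\subset H_0^{\beta+m}(\Om_0)$ is Hilbert--Schmidt, since the orders differ by more than $m/2$ \cite[Chapter 6]{AF03}. So $\sum_k\zeta_ke_k$ converges almost surely in $H_0^{\beta+m}(\Om_0)$, and hence in $C_0^\beta(\Om_0)$ by the Sobolev embedding. Its law $\tPi$ satisfies Condition \ref{gauss} with $\cH=H_0^{\beta+2m}(\Om_0)$, which contains $c_0$. Theorem \ref{main} now applies.
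\end{proof}

\end{document}
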